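\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{On transverse stability of discrete line solitons at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transverse spectral stability of fundamental line solitons in the discrete nonlinear Schr\"odinger equations on stripe and square lattices for every value of the coupling constant $\epsilon$, measured in units of the soliton frequency. When the transverse and longitudinal dispersions have opposite signs, proofs were previously available only near the anti-continuum limit. On a stripe lattice, we prove that every line soliton, fundamental or not, is unstable for all $\epsilon>0$. On a square lattice, we prove that the fundamental line soliton of the $X$ point is stable if and only if $\epsilon\le\epsilon_*$, where $17.6<1/\epsilon_*<17.8$, and that all line solitons of the $X$ point are unstable for $\epsilon\ge 1/16$. The main step shows that an eigenvalue of negative energy cannot reach the continuous spectrum without causing instability. It needs no small parameter and no hypothesis of Fermi golden rule type. All these instabilities also hold for the nonlinear equations.
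\end{abstract}

\maketitle

\section{Introduction}

Line solitons of the nonlinear Schr\"odinger (NLS) equation in a uniform medium are destroyed by transverse perturbations, whatever the sign of the transverse dispersion \cite{ZakRub,DecPel}. A lattice can change this. For the discrete NLS (dNLS) equation on a square lattice, Yang \cite{Yang1} found numerically that the line soliton bifurcating from the $X$ point of the dispersion surface becomes stable above a threshold amplitude. For a stripe lattice, where the transverse direction is continuous, computations showed instability at all amplitudes considered \cite{Yang2} (see also \cite{Yulin} for waveguide arrays with group velocity dispersion).

The analytical theory of these models is due to Pelinovsky and Yang \cite{PY}. When the transverse and longitudinal dispersions have the same sign, they proved by an eigenvalue count that the fundamental line soliton is unstable for every coupling $\epsilon$. When the signs are opposite, they proved stability on the square lattice and instability on the stripe lattice, in both cases for sufficiently small $\epsilon$. Larger couplings were treated numerically and by a formal continuum limit. Later work established transverse instability in related continuous models, such as the hyperbolic NLS equation at short wavelengths \cite{PRKD} and massive Dirac equations \cite{PelShim}. To our knowledge, the smallness restriction in \cite{PY} has not been removed.

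The difficulty is that the eigenvalue count does not distinguish a complex quartet from a neutrally stable pair of negative energy. Such a pair is expected to become unstable when it meets the continuous spectrum, but the usual proof needs a nonvanishing Fermi golden rule coefficient \cite{CPV}. At finite $\epsilon$ there is no formula for the soliton from which this coefficient could be computed.

Here we avoid this coefficient. We show that if the pair created by the gauge symmetry reached the continuous spectrum without causing instability, it would continue analytically as a family of embedded eigenvalues. The eigenvectors of this family would have a special behavior at infinity, which analytic continuation would pass on to the gauge mode, and the gauge mode does not have it. This gives instability of every line soliton on a stripe lattice (Theorem \ref{th1}) and, with a variational estimate, of every line soliton of the $X$ point for $\epsilon\ge1/16$ (Theorem \ref{th2}). It also gives a min--max formula for the onset of instability, from which we prove that the fundamental line soliton of the $X$ point changes stability exactly once (Theorem \ref{th3}). Together with \cite{PY}, this settles the spectral stability of fundamental line solitons for all $\epsilon>0$.

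Section \ref{sec:lin} reduces both lattices to one eigenvalue problem. The stripe lattice is treated in Section \ref{sec:1D} and the square lattice in Section \ref{sec:2D}. Section \ref{sec:nl} passes from spectral to nonlinear instability, and Section \ref{sec:sum} lists what remains open.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of scalar or $\mathbb C^2$-valued sequences in $l^2(\mathbb Z)$, and $(Tu)_m=u_{m+1}+u_{m-1}$. A sequence is identified with the operator of multiplication by it. The number of negative eigenvalues of a self-adjoint operator $L$ is $n(L)$, the Pauli matrices are $\sigma_1$ and $\sigma_3$, and $C$ denotes positive constants.

\section{Linear-stability problem}\label{sec:lin}

The dNLS equations on the square and stripe lattices are
\begin{eqnarray}
&& i\dot u_{m,n}+\epsilon(u_{m+1,n}+u_{m-1,n}+u_{m,n+1}+u_{m,n-1}-4u_{m,n})+|u_{m,n}|^2u_{m,n}=0, \label{square}\\
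&& i\partial_t u_m+\epsilon(u_{m+1}+u_{m-1}-2u_m)+\kappa\,\partial_y^2u_m+|u_m|^2u_m=0, \label{stripe}
\end{eqnarray}
with $\epsilon>0$ and $\kappa=\pm1$. The defocusing equations reduce to these by staggering \cite{PY}. By a \emph{discrete soliton} we mean any nonzero real solution $\psi\in l^2(\mathbb Z)$ of
$$
-\psi_m+\epsilon(\psi_{m+1}+\psi_{m-1}-2\psi_m)+\psi_m^3=0 .
$$
No symmetry, positivity or nondegeneracy is assumed. The frequency has been scaled to one; for frequency $\mu^2$ one should read $\epsilon/\mu^2$ for $\epsilon$. Each $\psi$ gives the line soliton $e^{it}\psi_m$ of (\ref{stripe}) and two line solitons of (\ref{square}):
$$
\Gamma:\quad u_{m,n}=e^{it}\psi_m,\qquad\qquad X:\quad u_{m,n}=(-1)^ne^{i(1-4\epsilon)t}\psi_m .
$$

It is convenient to put
\begin{equation}\label{stat}
c=\frac{\epsilon}{1+2\epsilon},\qquad E=1-2c=\frac c\epsilon,\qquad \phi=\sqrt E\,\psi,\qquad\mbox{so that}\quad (1-cT)\phi=\phi^3 .
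\end{equation}
The spectrum of $1-cT$ is $[E,1+2c]$. Since $E>0$ and $\phi_m\to0$, the maximum principle gives $|\phi_m|\le Ce^{-\gamma|m|}$ for some $\gamma\in(0,1)$.

We replace $\psi_m$ by $\psi_m+a_me^{ipn-i\omega t/E}+\bar b_me^{-ipn+i\bar\omega t/E}$, with $y$ in place of $n$ on the stripe lattice, and linearize. In all cases $v=(a,b)$ satisfies
\begin{equation}\label{eig}
M(\alpha,\beta)v=0,\qquad
M(\alpha,\beta)=\begin{pmatrix}1-cT-\alpha&0\\0&1-cT-\beta\end{pmatrix}-\phi^2P,\qquad
P=\begin{pmatrix}2&1\\1&2\end{pmatrix},
\end{equation}
where $\alpha=s+\omega$, $\beta=s-\omega$, and the transverse wavenumber enters only through
\begin{equation}\label{shift}
s=-4c\sin^2\frac p2\quad(\Gamma),\qquad s=4c\sin^2\frac p2\quad(X),\qquad s=-\kappa Ep^2\quad(\mbox{stripe}).
\end{equation}
For complex $\alpha,\beta$, every solution $v\in l^2$ of (\ref{eig}) obeys
\begin{equation}\label{imag}
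\|a\|^2\,{\rm Im}\,\alpha+\|b\|^2\,{\rm Im}\,\beta=0 .
\end{equation}

We call $s\in\mathbb R$ \emph{unstable} if (\ref{eig}) has a nonzero solution in $l^2$ for some $\omega\notin\mathbb R$, and \emph{stable} otherwise. A line soliton is (spectrally) stable if all values of $s$ in (\ref{shift}) are stable. Let $\mathcal L=M(0,0)$. The numbers $\omega$ are eigenvalues of $\sigma_3(\mathcal L-s)$, which is a compact perturbation of a bounded self-adjoint operator. Its nonreal spectrum therefore consists of isolated eigenvalues of finite multiplicity, in conjugate pairs, and the set of unstable $s$ is open. We define
$$
s_*=\inf\{s>0:\ s\mbox{ is unstable}\}\in[0,\infty].
$$

Two known tools will be used. The first concerns the operators
$$
L_+=1-cT-3\phi^2,\qquad L_-=1-cT-\phi^2,
$$
by which $\mathcal L$ acts on vectors $(u,u)$ and $(u,-u)$. The Jones--Grillakis criterion states that if $s<E$ is not an eigenvalue of $L_\pm$ and $n(L_+-s)\ne n(L_--s)$, then $s$ is unstable \cite{Jones,Grillakis} (see also \cite{ChPel}).

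Let $\mathcal N$ be the spectral subspace of $L_-$ for $(-\infty,0]$, and let $N=\dim\mathcal N<\infty$. Eigenvalues of $L_-$ are simple, so $\ker L_-$ is spanned by $\phi$. Hence $L_+=L_--2\phi^2$ is negative definite on $\mathcal N$, and $n(L_+)\ge N=n(L_-)+1$. The criterion then shows that
\begin{equation}\label{neg}
\mbox{all sufficiently small } s<0 \mbox{ are unstable.}
\end{equation}
For small $s>0$ we have $n(L_--s)=N$ and $n(L_+-s)=n(L_+)+\dim\ker L_+$. Consequently,
\begin{equation}\label{nondeg}
s_*>0\quad\Longrightarrow\quad n(L_+)=N,\quad \ker L_+=\{0\},\quad \ker\mathcal L={\rm span}\{(\phi,-\phi)\}.
\end{equation}

The second tool is the method of eigencurves \cite{BV,KM}. Problem (\ref{eig}) says that $s$ is an eigenvalue of
$$
H(\omega)=\mathcal L-\omega\sigma_3 .
$$
For real $\omega$ this operator is self-adjoint, and its essential spectrum begins at $E-|\omega|$. By Rellich's theorem \cite[Chapter VII]{Kato}, the eigenvalues below $E-|\omega|$ lie on analytic curves $s(\omega)$ with analytic eigenvectors, and each curve continues until it reaches $E-|\omega|$. Along such a curve,
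\begin{equation}\label{slope}
s'(\omega)=\frac{\|b\|^2-\|a\|^2}{\|a\|^2+\|b\|^2}\in[-1,1],\qquad
\langle(\mathcal L-s)v,v\rangle=-\omega s'(\omega)\|v\|^2 .
\end{equation}
Thus, for $\omega>0$, the modes of negative energy are those on the rising parts of the curves.

\section{One-dimensional (stripe) lattice}\label{sec:1D}

For $\kappa=-1$, Theorem 4 of \cite{PY} gives instability of the fundamental line soliton when $\epsilon$ is small. The next theorem removes both restrictions. Its last statement will be needed again on the square lattice.

\begin{theorem}\label{th1}
For any $\epsilon>0$ and any discrete soliton, $s_*<E/2$. Hence every line soliton of the dNLS equation (\ref{stripe}) is transversely unstable: for all small $p\ne0$ if $\kappa=1$, and for an open interval of wavenumbers in $(0,1/\sqrt2)$ if $\kappa=-1$. In addition, if $s_*>0$, there is an analytic eigencurve $s(\omega)$, $0\le\omega<\omega_*$, with $s(0)=0$ and $s(\omega)\to s_*$ as $\omega\to\omega_*$, such that
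\begin{equation}\label{curve}
s'(\omega)>0,\qquad \beta<0<\alpha<E\qquad\mbox{for }\ 0<\omega<\omega_* .
\end{equation}
\end{theorem}

\begin{proof}
The statements on (\ref{stripe}) follow from (\ref{shift}), (\ref{neg}) and the bound $s_*<E/2$. To prove the rest we may assume $s_*>0$, so that (\ref{nondeg}) holds and all $s\in(0,s_*)$ are stable.

\emph{Step 1: the curve of the gauge mode.} Zero is a simple eigenvalue of $H(0)$. Let $s(\omega)$ be the eigencurve through it. It is even, because $\sigma_1H(\omega)\sigma_1=H(-\omega)$. It is not constant, because the nonreal eigenvalues of $\sigma_3\mathcal L$ are isolated. Every complex root of $s(\omega)=s_0$ near the curve gives a solution of (\ref{eig}), so these roots are real when $s_0\in(0,s_*)$. For small $s_0$ this forces $s''(0)>0$. It also excludes critical points with critical value in $(0,s_*)$, since near such a point some real values of $s_0$ have nonreal roots.

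Let $(0,\omega_*)$ be the maximal interval on which the curve continues with $\alpha<E$ and $s<s_*$. On this interval $s'>0$, $\alpha'=s'+1>1$ and $\beta'=s'-1\le0$, while $\beta'(0)=-1$. So (\ref{curve}) holds, $\omega_*\le E$, and $s,\alpha,\beta$ have finite limits $s_1>0$, $\alpha_1\le E$ and $\beta_1<0$ as $\omega\to\omega_*$. Since $2s_1=\alpha_1+\beta_1<E$, it remains to prove that $s_1=s_*$.

Suppose that $s_1<s_*$. Then $\alpha_1=E$ by maximality, and the curve is the graph of a real-analytic function $\beta=B(\alpha)$ on $[0,E)$.

\emph{Step 2: $B$ is analytic at the band edge.} Write
\begin{equation}\label{kq}
\alpha=1-2c\cosh k,\qquad \beta=1-2c\cosh q,\qquad G(k)_{ml}=\frac{e^{-k|m-l|}}{2c\sinh k},
\end{equation}
with ${\rm Re}\,q>0$. For ${\rm Re}\,k>0$ we have $G(k)=(1-cT-\alpha)^{-1}$. For $0<|k|<\gamma$ the matrix $\phi G(k)\phi$ has absolutely summable entries. It is an analytic trace-class function of $k$, with a simple pole of rank one at $k=0$. Therefore, as in \cite{Simon}, the function
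$$
D(k,\beta)=k\det\big[I-{\rm diag}\big(\phi G(k)\phi,\ \phi G(q)\phi\big)P\big]
$$
is analytic near $(0,\beta_1)$. If $k\ne0$ and $D(k,\beta)=0$, a null vector $w\in l^2$ of the operator in brackets gives the solution
\begin{equation}\label{out}
v={\rm diag}\big(G(k),G(q)\big)\,\phi Pw
\end{equation}
of the difference equations (\ref{eig}), and $v\neq0$ because $\phi v=w$. For ${\rm Re}\,k>0$ this solution is in $l^2$, and all $l^2$ solutions arise in this way. Thus $D$ vanishes on our curve, and $D\not\equiv0$ by (\ref{imag}).

We divide $D$ by the highest possible power of $k$ and apply the theorems of Weierstrass and Puiseux. They show that for small $k>0$ our curve is given by a convergent series $\beta(k)$ in a fractional power of $k$. This series is analytic in a small quarter-disc
$$
Q=\{k:\ 0<|k|<\delta,\ 0<\arg k<\pi/2\},
$$
is continuous on its closure, and satisfies $D(k,\beta(k))=0$ there. Put $S(k)=[\alpha(k)+\beta(k)]/2$, and take $\delta$ so small that ${\rm Re}\,S\in(0,s_*)$ in $Q$.

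In $Q$ we have ${\rm Im}\,\alpha<0$, so (\ref{imag}) gives ${\rm Im}\,\beta\ge0$. Moreover, $S$ takes no real value in $Q$. Such a value would be stable, while $\omega=\alpha-S$ would be nonreal. Since $dS/dk<0$ for $k>0$ by Step 1, ${\rm Im}\,S$ is negative just above the real axis, and hence everywhere in $Q$. On the imaginary side of $Q$, where $\alpha$ is real, the two inequalities give
$$
0\le{\rm Im}\,\beta=2\,{\rm Im}\,S\le0 .
$$
So $\beta(k)$ is real on both straight sides of $Q$. The map $k\mapsto\alpha$ takes $Q$ conformally onto the lower half of a neighborhood of $E$, and it takes these two sides to the real axis. By the Schwarz reflection principle, $B$ extends to a real-analytic function on an interval $[0,E+\delta_1)$, with $B<0$ for $\alpha>0$.

\emph{Step 3: the continued curve consists of localized modes.} Let $\alpha\in(E,E+\delta_1)$ and $\beta=B(\alpha)$, so that $k=i\theta$ with small $\theta>0$. The solution (\ref{out}) satisfies
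$$
a_m=A_\pm e^{\mp i\theta m}+o(1),\qquad b_m=o(1)\qquad\mbox{as }\ m\to\pm\infty .
$$
The coefficients of (\ref{eig}) are real and symmetric, so the flux ${\rm Im}(\bar a_ma_{m+1}+\bar b_mb_{m+1})$ does not depend on $m$. Its limits at $\pm\infty$ are $\mp|A_\pm|^2\sin\theta$. Hence $A_+=A_-=0$, and $v$ tends to zero at both ends.

\emph{Step 4: continuation back to the gauge mode.} For $\alpha\in[0,E+\delta_1)$ and $\beta=B(\alpha)$, we define a solution $f^+$ of the difference equations (\ref{eig}) by
$$
f^+_m=e^{-qm}\begin{pmatrix}0\\1\end{pmatrix}-\frac1c\sum_{l>m}
{\rm diag}\left(\frac{\sinh k(l-m)}{\sinh k},\frac{\sinh q(l-m)}{\sinh q}\right)\phi_l^2Pf^+_l .
$$
The first diagonal entry is a polynomial in $\alpha$, so it has no singularity at $\alpha=E$. Since $\beta\le0\le\alpha$, we have $q>0$ and $|{\rm Re}\,k|\le q$. In a complex neighborhood of any $\alpha\in[0,E+\delta_1)$, the kernel of the equation for $e^{qm}f_m^+$ is therefore bounded by $C(l-m)e^{\gamma(l-m)}e^{-2\gamma l}$ for $l>m\ge0$. The equation is solved by contraction on bounded sequences for $m\ge m_0$, with $m_0$ large, and the solution extends to $\mathbb Z$ by recurrence. Each $f_m^+$ is analytic in $\alpha$, and
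\begin{equation}\label{jost}
e^{qm}f^+_m\to(0,1)^T\qquad\mbox{as }\ m\to+\infty .
\end{equation}
In the same way we obtain an analytic solution $f^-$ with $e^{-qm}f^-_m\to(0,1)^T$ as $m\to-\infty$.

For $\alpha>E$, the discrete Levinson theorem \cite{BL} provides at each end a basis of solutions asymptotic to $e^{\pm i\theta m}(1,0)^T$ and $e^{\pm qm}(0,1)^T$. The solutions that tend to zero at $\pm\infty$ are thus the multiples of $f^\pm$. By Step 3, $f^+$ and $f^-$ are linearly dependent for all $\alpha\in(E,E+\delta_1)$.

Linear dependence means that the $2\times2$ minors formed from the values of $f^+$ and $f^-$ at $m=0,1$ vanish. These minors are analytic on $[0,E+\delta_1)$, so they also vanish at $\alpha=\beta=0$. There $f^+$ decays exponentially at both ends and belongs to $\ker\mathcal L$. By (\ref{nondeg}) it is a multiple of $(\phi,-\phi)$, which contradicts (\ref{jost}). Hence $s_1=s_*$.
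\end{proof}

\begin{remark}
The cubic form of the nonlinearity is not essential here. For a nonlinearity $F(|u|^2)u$ with $F\in C^1$, $F(0)=0$ and $F'>0$, the matrix $P$ is replaced by a bounded sequence of real symmetric matrices. Statements (\ref{neg}) and (\ref{nondeg}) and the proof of Theorem \ref{th1} are unchanged.
\end{remark}

\section{Two-dimensional lattice}\label{sec:2D}

For line solitons of the $X$ point, $s$ ranges only over $[0,4c]$. Theorem \ref{th1} gives instability as soon as $4c\ge E/2$, that is, for $c\ge1/10$. For the remaining couplings we need quantitative information on the solitons. The splitting into excited and nearly empty sites below is familiar from the anti-continuum theory \cite{MA,ABK}.

\begin{lemma}\label{lem}
Let $c\le1/10$, let $\phi\ne0$ be a real $l^2$ solution of (\ref{stat}), and let $\Sigma=\{m:|\phi_m|>0.85\}$. Then $\Sigma$ is finite and nonempty, $|\phi_m|<1/4$ outside $\Sigma$, $\|L_+^{-1}\|\le2$, and $n(L_+)\ge|\Sigma|$. Moreover, if $\alpha,\beta\le E$, any subspace on which the quadratic form of $M(\alpha,\beta)$ is nonpositive has dimension at most $2|\Sigma|$.
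\end{lemma}

\begin{proof}
Let $A=\max|\phi_m|$. Equation (\ref{stat}) at a maximum point gives $|1-A^2|\le2c$, so $0.8\le A^2\le1.2$. At every site, $|\phi_m|\,|1-\phi_m^2|\le2cA<0.22$. The concave function $t-t^3$ exceeds $0.23$ at $t=1/4$ and at $t=0.85$, so $|\phi_m|\notin[1/4,0.85]$. It follows that $1-3\phi_m^2$ is less than $-1$ on $\Sigma$ and greater than $13/16$ elsewhere. Since $\|cT\|\le1/5$, the claims on $L_+$ follow.

Outside $\Sigma$ we have $|\phi_m|\le\frac{16c}{15}(|\phi_{m-1}|+|\phi_{m+1}|)$. The number $\rho=1.1c$ satisfies $\frac{16c}{15}(\rho+\rho^{-1})<1$. Consider two consecutive points of $\Sigma$, labeled $0$ and $d$, with $d\ge2$. The maximum principle gives
\begin{equation}\label{decay}
|\phi_j|\le A(\rho^j+\rho^{d-j}),\qquad 0<j<d .
\end{equation}
Let $u$ vanish on $\Sigma$. Then $|u_j|^2\le j\sum_{i=1}^{j}|u_i-u_{i-1}|^2$, and the mirror inequality holds from the point $d$. With $\tau_i=\sum_{j\ge i}j\rho^{2j}$ we obtain
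$$
3\sum_{0<j<d}\phi_j^2|u_j|^2\le6A^2\sum_{i=1}^d(\tau_i+\tau_{d+1-i})|u_i-u_{i-1}|^2\le0.92\,c\sum_{i=1}^d|u_i-u_{i-1}|^2,
$$
because $\tau_i+\tau_{d+1-i}\le\tau_1+\tau_2\le1.05\rho^2$. The two infinite components of $\mathbb Z\setminus\Sigma$ are covered by taking $d=\infty$. Hence
$$
\langle(L_+-E)u,u\rangle=c\sum_i|u_i-u_{i-1}|^2-3\|\phi u\|^2>0
$$
for every nonzero $u$ that vanishes on $\Sigma$. Since $P\le3$, we have $M(\alpha,\beta)\ge{\rm diag}(L_+-E,L_+-E)$. So the form of $M(\alpha,\beta)$ is positive on the nonzero vectors of a subspace of codimension $2|\Sigma|$.
\end{proof}

\subsection{Instability of general line solitons}

\begin{theorem}\label{th2}
Consider the dNLS equation (\ref{square}) and any discrete soliton. The line soliton of the $\Gamma$ point is transversely unstable for all $\epsilon>0$. The line soliton of the $X$ point is transversely unstable for all $\epsilon\ge1/16$. In addition, $s_*<E/4$ whenever $\epsilon\le1/8$.
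\end{theorem}

\begin{proof}
The statement on the $\Gamma$ point is (\ref{neg}). The condition $\epsilon\ge1/8$ means $c\ge1/10$, which was settled above. The condition $\epsilon\ge1/16$ means $4c\ge E/4$. So it suffices to prove that $s_*<E/4$ when $c\le1/10$, and we may assume $s_*>0$. Then $N=n(L_+)\ge|\Sigma|$, by (\ref{nondeg}) and Lemma \ref{lem}.

The space $\mathcal N$ is finite-dimensional, $L_-\le0$ on it, and $E$ is not an eigenvalue of $1-cT$. Hence there is $g>E$ such that
$$
\|\phi u\|^2\ge\langle(1-cT)u,u\rangle\ge g\|u\|^2,\qquad u\in\mathcal N .
$$
For $a,b\in\mathcal N$ this gives
\begin{eqnarray*}
\langle M(\alpha,\beta)v,v\rangle&=&\langle(L_--\alpha)a,a\rangle+\langle(L_--\beta)b,b\rangle-\|\phi(a+b)\|^2\\
&\le&-\alpha\|a\|^2-\beta\|b\|^2-g\|a+b\|^2 .
\end{eqnarray*}
Take a point of the curve (\ref{curve}). If $(\alpha+g)(\beta+g)>g^2$, the last expression is negative definite on $\mathcal N\oplus\mathcal N$. Adding a null vector of $M(\alpha,\beta)$, we get a nonpositive subspace of dimension $2N+1>2|\Sigma|$, against Lemma \ref{lem}. Therefore $\beta\le-g\alpha/(\alpha+g)$ along the curve, and
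$$
2s=\alpha+\beta\le\frac{\alpha^2}{\alpha+g}\le\frac{E^2}{E+g}.
$$
Letting $\omega\to\omega_*$, we obtain $2s_*\le E^2/(E+g)<E/2$.
\end{proof}

\subsection{Stability threshold for the fundamental line soliton of the $X$ point}

The \emph{fundamental} soliton is the continuation in $c$ of the solution $\phi_m=\delta_{m,0}$ at $c=0$. Along this continuation,
\begin{equation}\label{deriv}
L_+\partial_c\phi=T\phi .
\end{equation}
By the bound $\|L_+^{-1}\|\le2$, the branch exists, is unique and is analytic for $0\le c\le1/10$, and $\Sigma=\{0\}$ on it by continuity. In view of Theorem \ref{th2}, it does not matter how the fundamental soliton is chosen for larger $c$.

\begin{theorem}\label{th3}
There is a number $\epsilon_*$ with
$$
17.6<1/\epsilon_*<17.8
$$
such that the fundamental line soliton of the $X$ point in the dNLS equation (\ref{square}) is transversely stable for $0<\epsilon\le\epsilon_*$ and transversely unstable for all $\epsilon>\epsilon_*$.
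\end{theorem}

\begin{proof}
By Theorem \ref{th2} we may assume $\epsilon\le1/16$, that is, $c\le1/18$.

\emph{Step 1: a formula for $s_*$.} Let
$$
\nu(\omega)=\sup_{V}\ \inf_{v\in V,\ \|v\|=1}\langle H(\omega)v,v\rangle,\qquad \nu_{\max}(c)=\max_{\omega\in\mathbb R}\nu(\omega),
$$
where $V$ runs over closed subspaces of codimension one. The function $\nu$ is even and continuous, and $\nu(\omega)\le E-|\omega|$. By Lemma \ref{lem}, $H(\omega)$ has at most two eigenvalues below $E-|\omega|$, counting multiplicity. The bottom of its spectrum is negative, as the test vector $(\phi,\phi)$ shows. Hence a nonnegative eigenvalue below $E-|\omega|$ is simple and equals $\nu(\omega)$. In particular $\nu(0)=0$, and the last statement of Theorem \ref{th1} gives $s_*\le\nu_{\max}$.

Conversely, let $0<s<\nu_{\max}$, and let $\omega$ be the smallest positive root of $\nu(\omega)=s$. The maximum of $\nu$ is attained at some $\omega_1>\omega$, so $s+\omega<\nu_{\max}+\omega_1\le E$. Thus $\nu$ is an analytic eigencurve near $\omega$. By Sard's theorem, $\nu'(\omega)>0$ for almost every such $s$. In that case (\ref{slope}) shows that the eigenvectors $v$ and $\sigma_1v$ of $\sigma_3(\mathcal L-s)$, with eigenvalues $\pm\omega$, have negative energy.

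Two eigenvectors with eigenvalues $\omega'$ and $\omega''$ are orthogonal for the form of $\mathcal L-s$ whenever $\overline{\omega'}\ne\omega''$. An eigenvector with a nonreal eigenvalue would thus be orthogonal to itself, to $v$ and to $\sigma_1v$. The three vectors would span a nonpositive subspace for $\mathcal L-s=M(s,s)$, which Lemma \ref{lem} forbids. So almost every $s\in(0,\nu_{\max})$ is stable. Since the stable set is closed, we conclude that
\begin{equation}\label{minmax}
s_*=\nu_{\max}(c),
\end{equation}
and that the line soliton is stable if and only if $\nu_{\max}(c)\ge4c$.

\emph{Step 2: monotonicity in $c$.} The maximum principle on each side of $m=0$ gives $\phi>0$. Equation (\ref{stat}) then gives $\phi_{\pm1}\ge c\phi_0$ and $\phi_0^2=1-c(\phi_1+\phi_{-1})/\phi_0<1$. By (\ref{decay}), $\phi_m^2<0.004$ for $m\ne0$. We can now repeat the comparison with $\rho=1.01c$, because $c(\rho+\rho^{-1})<0.996$. The result is
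\begin{equation}\label{bounds}
0<\phi_m\le(1.01c)^{|m|}\phi_0,\qquad 1-2.02c^2\le\phi_0^2\le1-2c^2 .
\end{equation}
In particular, $\phi_m<0.06$ for $m\ne0$, $|1-3\phi_m^2|\ge0.98$ for all $m$, and $0<(T\phi)_m\le1.01$. Equation (\ref{deriv}) gives
$$
\sup_m|\partial_c\phi_m|\le\frac{1.01}{0.98-2c}<1.2 .
$$
The same equation at $m=0$ gives $1.98\,|\partial_c\phi_0|\le0.12+2.4c$, so $|\partial_c\phi_0|\le0.13$. Hence $|\partial_c(\phi_m^2)|\le0.26$ for all $m$, and
$$
\partial_c\,[H(\omega)-4c]=-4-T-\partial_c(\phi^2)P\le-2+0.78<-1
$$
for every $\omega$. This derivative is also bounded uniformly in $\omega$. Therefore $\nu_{\max}(c)-4c$ is continuous and strictly decreasing on $(0,1/18]$. Since $1/\epsilon=1/c-2$, it remains to show that this function is positive at $c=1/19.8$ and negative at $c=1/19.6$. It is enough to consider real vectors.

\emph{Step 3: $c=1/19.8$.} Take $\alpha=1-2.084c$ and $\beta=8c-\alpha$. We bound the form of $M(\alpha,\beta)$ from below on the subspace $b_0=-2a_0$. For $m\neq0$ we use $v_m^TPv_m\le2.1a_m^2+12b_m^2$. On each bond we use $2uu'\le zu^2+z^{-1}u'^2$, where $u$ is the value at the site nearer to the origin. For $a$ we choose $z=0.82$ on the two bonds at the origin and $z=3/4$ on all others. For $b$ we choose $z=0.69c$ on all bonds. By (\ref{bounds}), this leaves a sum of squares whose coefficients are at least
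$$
\begin{array}{ll}
c\,(2.084-1/0.82-3/4)-2.1(1.01c)^2>0.006c&\quad\mbox{for } a_{\pm1}^2,\\[2pt]
c\,(2.084-4/3-3/4)-2.1(1.01c)^4>0.0003c&\quad\mbox{for } a_m^2,\ |m|\ge2,\\[2pt]
2-10.084c-1/0.69-0.69c^2-12(1.01c)^2>0.008&\quad\mbox{for } b_m^2,\ m\ne0 .
\end{array}
$$
The terms at the origin add up to $a_0^2$ times
$$
0.444c+4(2-10.084c-1.38c^2)-6\phi_0^2\ \ge\ 2-39.892c+6.48c^2>0.001 .
$$
So $M(\alpha,\beta)=H(\alpha-4c)-4c$ is uniformly positive on a subspace of codimension one, and $\nu_{\max}>4c$.

\emph{Step 4: $c=1/19.6$.} Suppose that $\nu_{\max}\ge4c$. Then $\nu(\omega)=4c$ for some $\omega>0$, and $\alpha=4c+\omega\le E$. With $\beta=4c-\omega$, the form of $M(\alpha,\beta)$ cannot be negative definite on a plane. We shall exhibit such a plane.

Take $a_m=a_0e^{-k|m|}$ and $b_m=b_0e^{-q|m|}$, with $k,q$ as in (\ref{kq}). If $\alpha=E$, we take a small $k>0$ instead, which changes the estimate below by an arbitrarily small multiple of $a_0^2$. Dropping the nonpositive terms $-\phi_m^2v_m^TPv_m$ with $m\ne0$, we find
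$$
\langle M(\alpha,\beta)v,v\rangle\le \xi a_0^2+\eta b_0^2-2\phi_0^2(a_0^2+a_0b_0+b_0^2),
$$
where $\xi=\sqrt{(1-\alpha)^2-4c^2}<0.8$ and $\eta=\sqrt{(1-\beta)^2-4c^2}$. The right side is negative definite if
\begin{equation}\label{crit}
\eta+h<\frac32\phi_0^2,\qquad h=\frac{\phi_0^2\,\xi}{2(2\phi_0^2-\xi)} .
\end{equation}
If $\xi\le0.2$, then $h\le0.28\xi$, while $1-\alpha=\sqrt{\xi^2+4c^2}\ge0.28\xi+1.92c$ by the Cauchy--Schwarz inequality. If $\xi\ge0.2$, then $h\le\xi/2$ and $1-\alpha-h\ge0.1>1.92c$. In both cases $h\le1-\alpha-1.92c$. Also $1-\beta\le2-10c<3/2$, so $\eta\le1-\beta-\frac43c^2$. Using $\alpha+\beta=8c$ and (\ref{bounds}), we get
$$
\eta+h-\frac32\phi_0^2\le\frac12-9.92c+1.7c^2<-0.001 .
$$
Thus (\ref{crit}) holds, which is a contradiction. Hence $\nu_{\max}<4c$.
\end{proof}

\begin{remark}
The propagation constant of the discrete model in \cite{Yang1} equals $4+1/\epsilon$. Theorem \ref{th3} proves that there is a single threshold, as observed there, and places it between $21.6$ and $21.8$. The numerical estimate in \cite{Yang1} is $21.5$, about one percent lower.
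\end{remark}

\begin{remark}
For $\epsilon_*<\epsilon\le1/16$, formula (\ref{minmax}) shows that the unstable wavenumbers begin at $\sin^2(p/2)=\nu_{\max}(c)/(4c)$. The instability therefore first appears at $p=\pi$.
\end{remark}

\begin{remark}
On the stripe lattice with $\kappa=-1$ and $\epsilon\le1/8$, Theorem \ref{th2} improves the bound $1/\sqrt2$ of Theorem \ref{th1} to $1/2$. This constant is optimal. Indeed, $\nu(\omega)=\min\{\sqrt{1+\omega^2}-1,\,1-|\omega|\}$ at $c=0$, so (\ref{minmax}) gives $s_*\to1/4$ as $c\to0$. This agrees with the resonant wavenumber $p=1/2$ found in \cite{PY}.
\end{remark}

\section{Nonlinear instability}\label{sec:nl}

We now consider perturbations that are periodic in the transverse direction. They are measured over one period, in the $l^2$ norm for (\ref{square}) and in the norm of $H^1_y(l^2)$ for (\ref{stripe}). The orbit of a line soliton is the set of its phase rotations. The argument below is the standard one based on the fastest growing mode (compare \cite{RT}).

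\begin{theorem}\label{th4}
Consider any of the unstable line solitons in Theorems \ref{th1}--\ref{th3}. There are a transverse period and constants $r,C>0$ with the following property. For every small $\delta>0$, some solution with this period starts within distance $\delta$ of the line soliton and is at distance at least $r$ from its orbit at a time $t\le C|\log\delta|$.
\end{theorem}

\begin{proof}
The unstable set is open, so we can choose a period (an even integer on the square lattice) that admits an unstable wavenumber. Both function spaces are algebras. In the rotating frame the perturbation therefore satisfies a locally well-posed equation $\dot w=\mathcal Aw+\mathcal R(w)$, with $\|\mathcal R(w)\|\le C\|w\|^2$ for $\|w\|\le1$.

The operator $\mathcal A$ splits into transverse Fourier blocks. In a block with $|s|\ge2\|\mathcal L\|$, the conserved form of $\mathcal L-s$ is definite, and the linear flow is bounded uniformly in $s$ and $t$. The other blocks are finitely many bounded operators. So the largest real part $\Lambda>0$ of the spectrum is attained at an eigenvalue, and $\|e^{t\mathcal A}\|\le Ce^{3\Lambda t/2}$ for $t\ge0$.

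A corresponding eigenvector generates a real invariant subspace $W$ of dimension one or two. Let $w_1(t)\in W$ be a linear solution with $\|w_1(0)\|=1$, so that $\|w_1(t)\|$ is comparable to $e^{\Lambda t}$. For $w(0)=\delta w_1(0)$, Duhamel's formula and a continuity argument give
$$
\|w(t)-\delta w_1(t)\|\le C\delta^2e^{2\Lambda t}\qquad\mbox{as long as }\ \delta e^{\Lambda t}\le r_0,
$$
where $r_0$ is small and independent of $\delta$. The tangent vector $i\psi$ of the orbit lies in $\ker\mathcal A$, hence not in $W$. When $\delta e^{\Lambda t}=r_0$, the distance to the orbit is therefore at least $C^{-1}r_0-Cr_0^2$. This is positive if $r_0$ is small enough.
\end{proof}

\section{Summary and discussion}\label{sec:sum}

The criteria of \cite{PY} have been extended from a neighborhood of the anti-continuum limit to all couplings. On a stripe lattice every line soliton is unstable, for either sign of the transverse dispersion. On a square lattice every line soliton of the $\Gamma$ point is unstable, and so is every line soliton of the $X$ point with $\epsilon\ge1/16$. The fundamental line soliton of the $X$ point is spectrally stable exactly for $\epsilon\le\epsilon_*$, where $0.0561<\epsilon_*<0.0569$.

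Three questions are not answered here. First, we have not classified the multi-site line solitons of the $X$ point for $\epsilon<1/16$, and we do not know whether any of them is stable in the interval $\epsilon_*<\epsilon<1/16$. Second, the stability in Theorem \ref{th3} is spectral. Harmonics of the negative-energy modes can still resonate with the continuous spectrum, which may cause a slow nonlinear instability of the kind described in \cite{KPS}. Third, the stable stripe solitons found numerically in \cite{Yang2} for a continuous periodic potential still lack a proof. The argument of Theorem \ref{th1} does not exclude them. In a finite gap the curve of the gauge mode may first meet a band whose energy has the same sign as its own, and then the two inequalities in Step 2 of that proof no longer oppose each other.

\end{document}
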